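\documentclass[]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}

\title{Which quantum mechanical operators are fixed by the Noether theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the differential operators that are fixed by the local, time independent Noether charges of Yeung's classical Hamiltonian field theory, for any smooth potential in any dimension. An operator is fixed for every choice of the zero of energy if and only if its conservation survives a change of the mass. Every conserved operator of order at most $N$ is fixed, except at an explicitly bounded number of masses. There are no exceptions for $N\le 2$, and there are exceptions for $N=3$.
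\end{abstract}

Yeung \cite{Y1} has introduced a classical Hamiltonian field theory whose slowly varying solutions obey the Schr\"odinger equation when the Planck frequency $mc^2/h$ is large. He went on to argue \cite{Y2} that, in this limit, the Noether charges of translations and rotations become the expectation values of the momentum and angular momentum operators. In this sense the two operators are fixed by the classical theory.

The canonical pairs of the theory are $(p,q)$, $(P_j,Q_j)$ and $(\pi_j,\eta_j)$, $j=1,\dots,n$, and its Hamiltonian density is
\begin{equation}\label{dens}
\begin{split}
\mathcal H={}&\frac{V}{2h}(p^2+q^2)-\frac{mc^2}{2h}(P_j^2+Q_j^2+\pi_j^2+\eta_j^2)\\
&-\frac c2\,p\,\partial_j(Q_j+\eta_j)-\frac c2(P_j+\pi_j)\partial_jq .
\end{split}
\end{equation}
As in \cite{Y1,Y2}, $h$ stands for the reduced Planck constant. We allow $V$ to be any smooth real function on a connected open set $\Omega\subset\mathbb R^n$. Singular points, such as a Coulomb centre, are left out of $\Omega$.

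In this paper we find all the operators that are fixed in this way, of whatever order. We give a necessary and sufficient condition (Theorem 1). We show that, for all but countably many masses, every differential operator commuting with the quantum Hamiltonian satisfies it (Theorem 2). We also show that the exceptional masses really occur (Theorem 3). Our charges are conserved exactly at finite $c$.

The theory will turn out to be tied to the Klein--Gordon equation with equal scalar and vector potentials. Hidden symmetries of that equation, and of the corresponding Dirac equation, are known for particular potentials, among them the oscillator, Coulomb and Smorodinsky--Winternitz potentials \cite{G,ZC,Ma}. Zhang and Chen \cite{ZC} obtain them by putting an energy dependent mass into the nonrelativistic integrals. The sufficiency half of Theorem 1 develops their idea, which is close to coupling constant metamorphosis \cite{HGDR,KMP}. Integrals that exist only at special couplings are also known \cite{CV}, and Hietarinta \cite{H} calls such systems purely quantum integrable. What we add is the converse, which controls every possible sequence of charges, together with the count of the exceptional masses and the proof that some conserved operators cannot be reached.

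Let us begin by writing the field equations in complex form. We put
\[
\ep=\frac1{mc^2},\qquad E=ih\partial_t,\qquad \Lambda=1+\ep E,\qquad \hat p=-ih\nabla,\qquad b=\frac{\hat p}{\sqrt{2m}},
\]
\[
K=b^\dagger b=-\frac{h^2}{2m}\nabla^2,\qquad H=K+V,
\]
and
\[
\psi=\frac{q+ip}{\sqrt2},\qquad
u_j=\frac{Q_j+\eta_j+i(P_j+\pi_j)}{2\sqrt\ep},\qquad
\xi_j=\frac{Q_j-\eta_j+i(P_j-\pi_j)}2 .
\]
The Hamilton equations of Eq.~(\ref{dens}) are $E\xi=-mc^2\xi$ and
\begin{equation}\label{field}
E\psi=V\psi+b^\dagger u,\qquad \Lambda u=b\psi .
\end{equation}
The field $\xi$ is decoupled and oscillates at the Planck frequency. Any charge of the full theory restricts to $\xi=0$, and any charge of Eq.~(\ref{field}) is a charge of the full theory, so we leave $\xi$ out.

We write Eq.~(\ref{field}) as $E\Psi=D\Psi$, with $\Psi=(\psi,u)$. The matrix differential operator $D$ is symmetric for the product
\[
(\Psi',\Psi)=\ip{\psi'}{\psi}+\ep\ip{u'}{u},\qquad \ip fg=\int d^nx\,f^*\cdot g .
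\]
Up to total derivatives the Lagrangian is $h^{-1}\mathrm{Re}\,(\Psi,(E-D)\Psi)$. If a symmetric operator $\cA$ commutes with $E-D$, then $\delta\Psi=-i\cA\Psi$ leaves the action invariant, and its Noether charge is $(\Psi,\cA\Psi)$.

Expectation values are sesquilinear in the wave function. Accordingly, a \emph{charge} will mean a conserved form
\begin{equation}\label{charge}
\cQ(\Psi',\Psi)=(\Psi',\cA\Psi),
\end{equation}
where $\cA$ is any matrix differential operator in $x$ with smooth coefficients. These are independent of $t$ unless we say otherwise, so that conservation means $[\cA,D]=0$. The real and imaginary parts of $\cQ(\Psi,\Psi)$ are then Noether charges. The order of $\cQ$ is the order of $\cA$. Apart from one estimate below, only time derivatives at $t=0$ are used, and a solution may be read as a formal power series in $t$ with coefficients in $C_c^\infty(\Omega)$.

We express the assumption of low frequencies by the bounded derivative principle of Kreiss \cite{Kr}. Let $\ep_k\to0$ with $m$, $h$ and $V$ held fixed, and let $\Psi_k$ solve Eq.~(\ref{field}) with $\ep=\ep_k$. The sequence is \emph{slow} if the supports lie in one compact set and, for every $j$, the fields $E^j\Psi_k$ at $t=0$ are bounded in every $C^r$ norm, uniformly in $k$. On a slow sequence $u=b\psi+O(\ep)$ and $E\psi=H\psi+O(\ep)$, which are the relations used in \cite{Y1,Y2}.

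Let $\cD$ be the algebra of scalar differential operators on $\Omega$ with smooth complex coefficients. We say that $A\in\cD$ is \emph{fixed by the Noether theorem}, or simply \emph{fixed}, if there are $\ep_k\to0$ and charges $\cQ_k$ of bounded order such that
\begin{equation}\label{fixed}
\cQ_k(\Psi_k,\Psi_k)\longrightarrow\ip\psi{A\psi}
\end{equation}
for every slow sequence with $\psi_k|_{t=0}\to\psi$ in $C^\infty$. We assume nothing about the size of the coefficients of $\cQ_k$, or about the way they depend on $k$.

Applying $\Lambda$ to the first of Eqs.~(\ref{field}), we find that $\psi$ obeys exactly
\begin{equation}\label{KG}
\cP\psi=0,\qquad \cP=K+\Lambda(V-E)=H-(1-\ep V)E-\ep E^2 .
\end{equation}
This is the Klein--Gordon equation with scalar and vector potentials $V/2$ and light velocity $c/\sqrt2$, with the rest energy removed. Conversely, if $\cP\varphi=0$, then $J\varphi=(\Lambda\varphi,b\varphi)$ solves Eq.~(\ref{field}). The form
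\begin{equation}\label{omega}
\omega(\varphi,f)=\ip\varphi{(1-\ep V)f}+\ep\ip{E\varphi}f+\ep\ip\varphi{Ef}
\end{equation}
satisfies $ih\,d\omega/dt=\ip{\cP\varphi}f-\ip\varphi{\cP f}$, so it is conserved on solutions of Eq.~(\ref{KG}). For every solution $\Psi=(\psi,u)$ we have $b^\dagger u=(E-V)\psi$, and hence
\begin{equation}\label{dual}
(J\varphi,\Psi)=\ip{\Lambda\varphi}\psi+\ep\ip\varphi{b^\dagger u}=\omega(\varphi,\psi).
\end{equation}

Now let $C\in\cD[\ep,E]$ map solutions of Eq.~(\ref{KG}) to solutions, and let $C$ reduce to $A\in\cD$ at $\ep=0$. Then $\omega(\psi',C\psi)$ is conserved. When we eliminate the time derivatives by Eq.~(\ref{field}) and integrate by parts, it becomes a charge whose order is bounded independently of $\ep$. By Eq.~(\ref{omega}),
\begin{equation}\label{lift}
\omega(\psi,C\psi)=\ip\psi{A\psi}+\ep\sum_{i,j}\ip{E^i\psi}{G_{ij}E^j\psi}=\ip\psi{A\psi}+O(\ep)
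\end{equation}
on slow sequences. Here the sum is finite and $G_{ij}\in\cD[\ep]$.

If $\Omega=\mathbb R^n$, if $V$ and all its derivatives are bounded, and if $C$ has bounded coefficients, then Eq.~(\ref{lift}) holds uniformly for all real $t$. Indeed, Eq.~(\ref{field}) is a symmetric hyperbolic system that conserves $(E^j\Psi,E^j\Psi)$. So every $E^j\psi$ is bounded in $L^2$, uniformly in $t$ and $k$. The identity $KE^j\psi=\Lambda(E-V)E^j\psi$ extends this bound, by induction, to every Sobolev norm.

Let us apply these formulas first to $V=0$. Translations give $\cA=\hat p_j$. Under rotations the auxiliary fields must transform as vectors. They are taken as scalars in \cite{Y2}, but that transformation is not a symmetry, because $L_{jl}=x_j\hat p_l-x_l\hat p_j$ does not commute with $b$. Instead,
\[
bL_{jl}=(L_{jl}+S_{jl})b,\qquad (S_{jl}u)_a=-ih(\delta_{ja}u_l-\delta_{la}u_j).
\]
The exact charges are therefore
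\begin{equation}
\ip\psi{\hat p_j\psi}+\ep\ip u{\hat p_ju},\qquad
\ip\psi{L_{jl}\psi}+\ep\ip u{(L_{jl}+S_{jl})u}.
\end{equation}
The spin term is $O(\ep)$, so the conclusion of \cite{Y2} stands.

If we allow explicit time dependence, the free theory gives much more. Since $[K,x_j]=-ih\hat p_j/m$ and $[E+\ep E^2,t]=ih(1+2\ep E)$, the Lorentz boosts
\begin{equation}
X_j=(1+2\ep E)x_j-t\hat p_j/m
\end{equation}
commute with $\cP$. For any polynomial $F$, with any given ordering of its factors, $\omega(\psi,F(X,\hat p)\psi)$ is thus exactly conserved. On slow sequences its value is $\ip\psi{F(x,\hat p)\psi}|_{t=0}+O(\ep)$. So the position operator, and every polynomial in position and momentum, also comes from a Noether charge of the free theory.

We now turn to an arbitrary potential and to time independent charges. Put
\begin{equation}
H_\lambda=K+\lambda V,\qquad \Pi=H_\lambda-\mu,
\end{equation}
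where $\lambda$ and $\mu$ are commuting parameters. The operator $H_\lambda/\lambda$ is the Hamiltonian for the mass $\lambda m$, and $\Pi$ becomes $\cP$ when $\lambda=\Lambda$ and $\mu=\Lambda E$. We call $A$ \emph{persistent} if $A=A(1)$ for some polynomial $A(\lambda)\in\cD[\lambda]$ that commutes with $H_\lambda$ for all $\lambda$. The persistent operators form an algebra containing $H$. This algebra does not change when a constant is added to $V$.

We shall need division of operators. Let $\cW\subset\cD$ consist of the operators $\sum a_\alpha(x)\partial^\alpha$ with $\alpha_n\le1$, and let $G$ be any of $H$, $\cP$, $\Pi$. The coefficient of $\partial_n^2$ in $G$ is a nonzero constant. Hence every operator $C$ that is polynomial in the parameters can be written in one and only one way as
\[
C=R+BG,
\]
where $R$ and $B$ are polynomials in the parameters with coefficients in $\cW$ and $\cD$ respectively. By uniqueness, taking the remainder $R$ commutes with substitution for the parameters, and with multiplication by scalar polynomials in them. Repeated division by $H$ shows that every $A\in\cD$ has a unique finite expansion
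\begin{equation}\label{nf}
A=\sum_iw_iH^i,\qquad w_i\in\cW .
\end{equation}

We call $C$ a \emph{symmetry} of $G$ if $GC$ has remainder zero. A symmetry of $\cP$ maps solutions of Eq.~(\ref{KG}) to solutions. The remainder of a symmetry is a symmetry, and a nonzero scalar polynomial factor may be cancelled from a symmetry.

For $B=\sum_iG_i(\lambda)\mu^i\in\cD[\lambda,\mu]$, put $\widehat B=\sum_iG_i(\lambda)H_\lambda^i$. The kernel of $B\mapsto\widehat B$ is $\cD[\lambda,\mu]\Pi$, and $\widehat{\Pi B}=[H_\lambda,\widehat B]$. Therefore
\begin{equation}\label{hat}
B\text{ is a symmetry of }\Pi\quad\Longleftrightarrow\quad[H_\lambda,\widehat B]=0 .
\end{equation}

Suppose now that there are an integer $s\ge0$ and $B_0,\dots,B_s\in\cD[\lambda]$ with
\begin{equation}\label{crit}
B_0(1)=A,\qquad \Big[H_\lambda,\ \sum_{j=0}^s(\lambda-1)^jB_j(\lambda)H_\lambda^{s-j}\Big]=0 .
\end{equation}
For $s=0$ this says that $A$ is persistent. By Eq.~(\ref{hat}), $\sum_j(\lambda-1)^j\mu^{s-j}B_j(\lambda)$ is a symmetry of $\Pi$. We substitute $\lambda=\Lambda$, $\mu=\Lambda E$ and cancel the factor $E^s$. This leaves the symmetry
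\begin{equation}\label{C}
C=\sum_{j=0}^s\ep^j\Lambda^{s-j}B_j(\Lambda)
\end{equation}
of $\cP$, which reduces to $A$ at $\ep=0$. By Eq.~(\ref{lift}), $A$ is fixed.

We shall show in three steps that Eq.~(\ref{crit}) is also necessary.

The first step is to confine the charges of order at most $N$ to a finite dimensional space that does not depend on $\ep$. Write $\delta_K=[K,\cdot\,]$ and $\delta_V=[V,\cdot\,]$. The map $\delta_V$ lowers the order by at least one, and it annihilates functions. On Weyl symbols, with momentum variable $\zeta$, the map $\delta_K$ is exactly $-(ih/m)\,\zeta\cdot\nabla_x$. It takes symbols homogeneous of degree $d$ in $\zeta$ to symbols of degree $d+1$. Its kernel in degree $d$ is the space $\cK_d$ of Killing tensors of rank $d$ of flat space. By the Delong--Takeuchi--Thompson formula (see \cite{MMS}),
\begin{equation}\label{DTT}
\dim\cK_d=\frac1n\binom{n+d}{d+1}\binom{n+d-1}{d}.
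\end{equation}
In each degree, choose a linear right inverse of $\delta_K$ on its image and extend it by zero on a complement. We get a linear map $\rho:\cD\to\cD$ that lowers the order by at least one, annihilates functions, and satisfies $\delta_K\rho\,\delta_K=\delta_K$. It follows that
\begin{equation}\label{rho}
\delta_KC+Y=0\quad\Longrightarrow\quad\delta_K(C+\rho Y)=0 .
\end{equation}

Let $\cQ$ be a charge of order at most $N$, and let $\cP\varphi=0$. Then $\cA J\varphi$ solves Eq.~(\ref{field}). Its first component is $C\varphi$, where $C=C_0+C_1E$ and the operators $C_0,C_1\in\cD$ have orders at most $N+1$ and $N$. By Eqs.~(\ref{KG}) and (\ref{dual}),
\[
\cP C\varphi=0,\qquad \cQ(J\varphi,J\varphi)=\omega(\varphi,C\varphi).
\]
We have $[\cP,C]=[H,C]+\ep E[V,C]$. Replacing $\ep E^2$ by $H-(1-\ep V)E-\cP$ gives
\begin{equation}\label{det}
[\cP,C]=(\delta_KC_0+Y_0)+(\delta_KC_1+Y_1)E-(\delta_VC_1)\cP,
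\end{equation}
where
\[
Y_0=\delta_VC_0+(\delta_VC_1)H,\qquad Y_1=\ep\,\delta_VC_0+\ep(\delta_VC_1)V .
\]
The initial values of $\varphi$ and $E\varphi$ are arbitrary, so the first two brackets in Eq.~(\ref{det}) vanish. In particular, $C$ is a symmetry of $\cP$.

Give the pair $(C_0,C_1)$ the weight $\max(\mathrm{ord}\,C_0,\ \mathrm{ord}\,C_1+1)$. If the weight is $w$, then $Y_0$ and $Y_1$ have orders at most $w$ and $w-1$. Hence the linear map $\Theta_\ep(C_0,C_1)=(\rho Y_0,\rho Y_1)$ lowers the weight, and it annihilates pairs of weight zero. By Eq.~(\ref{rho}), $\kappa=(1+\Theta_\ep)(C_0,C_1)$ is a pair of elements of $\cK_0\oplus\dots\oplus\cK_{N+1}$, and
\[
(C_0,C_1)=\sum_{j=0}^{N+1}(-\Theta_\ep)^j\kappa .
\]
Thus $C$ is linear in $\kappa$ and polynomial in $\ep$, and so is its remainder $R$ on division by $\cP$. As $\kappa$ ranges over a finite dimensional space, the coefficients of the powers of $\ep$ in $R$ span a finite dimensional space $\cU\subset\cW[E]$. We have shown that, for every $\ep$, each charge of order at most $N$ satisfies
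\begin{equation}\label{red}
\cQ(J\varphi,J\varphi)=\omega(\varphi,R\varphi),\qquad R\in\cU\text{ a symmetry of }\cP .
\end{equation}

The second step is to produce slow sequences. Let $\psi\in C_c^\infty(\Omega)$ and $M\ge1$. The equation $Z=H+\ep(VZ-Z^2)$ can be solved order by order in $\ep$. Truncating the solution, we get $Z\in\cD[\ep]$ with
\[
Z=H+O(\ep),\qquad H-(1-\ep V)Z-\ep Z^2=O(\ep^{M+1}).
\]
Take the solution of $\cP\varphi=0$ with $\varphi=\psi$ and $E\varphi=Z\psi$ at $t=0$, and put $e_j=E^j\varphi|_{t=0}-Z^j\psi$. Then $e_0=e_1=0$, and
\[
\ep\,e_{j+2}=He_j-(1-\ep V)e_{j+1}+O(\ep^{M+1})
\]
in every $C^r$ norm. By induction $e_j=O(\ep^{M+2-j})$. So for all sufficiently small $\ep$, the $C^M$ norm of $E^j\varphi|_{t=0}-H^j\psi$ is less than $1/M$ for every $j\le M$. Given $\ep_k\to0$, we let $M$ tend to infinity slowly enough with $k$. We obtain solutions $\varphi_k$, supported in the support of $\psi$, such that
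\begin{equation}\label{slow}
E^j\varphi_k|_{t=0}\longrightarrow H^j\psi\quad\text{in }C^\infty,\text{ for every }j .
\end{equation}
The sequence $J\varphi_k$ is slow, and its first component tends to $\psi$.

The third step is to pass to the limit. Let $A$ be fixed by the charges $\cQ_k$, and let $R_k\in\cU$ be given by Eq.~(\ref{red}). Choose a norm on $\cU$ and put $\gamma_k=\max(1,\|R_k\|)$. Along a subsequence, $\gamma_k\to\gamma\in[1,\infty]$ and $R_k/\gamma_k\to\sum_iw_iE^i\in\cU$. Equations (\ref{fixed}), (\ref{red}) and (\ref{slow}) give
\[
\sum_i\ip\psi{w_iH^i\psi}=\gamma^{-1}\ip\psi{A\psi}
\]
for every complex test function $\psi$. Hence $\sum_iw_iH^i=\gamma^{-1}A$. If $\gamma$ were infinite, the uniqueness of Eq.~(\ref{nf}) would make all $w_i$ vanish, although $\sum_iw_iE^i$ would have norm one. So $\gamma$ is finite, and $R_k\to R_\infty=\gamma\sum_iw_iE^i$. Replacing $E^i$ by $H^i$ on the right turns $R_\infty$ into $A$.

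The condition that $R\in\cU$ be a symmetry of $\cP$ is a finite linear system whose matrix is polynomial in $\ep$. The Smith normal form of this matrix over $\mathbb C[\ep]$ gives polynomial solutions that are linearly independent for every $\ep$, including $\ep=0$, and that span all solutions for all but finitely many $\ep$. For large $k$ we may expand $R_k$ in them. The coefficients converge, by the independence at $\ep=0$. Hence there is a symmetry
\[
R(\ep,E)=\sum_{j=0}^s\ep^jR^{(j)}(E),\qquad R^{(0)}=R_\infty,
\]
valid identically in $\ep$. Let $r$ be its degree in $E$. The substitution
\begin{equation}
E=\mu/\lambda,\qquad \ep=\lambda(\lambda-1)/\mu
\end{equation}
turns $\Lambda$ into $\lambda$ and $\cP$ into $\Pi$. After multiplying by $\lambda^r\mu^s$, we find that the polynomial
\[
\sum_{j=0}^s(\lambda-1)^j\mu^{s-j}F_j,\qquad F_j=\lambda^{r+j}R^{(j)}(\mu/\lambda),
\]
is a symmetry of $\Pi$. Put $B_j=\widehat{F_j}$. Then $B_0(1)=A$, and Eq.~(\ref{hat}) gives Eq.~(\ref{crit}).

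Setting $\lambda=1$ in the sum in Eq.~(\ref{crit}), we see that $AH^s$ is persistent. The factor $H^s$ refers to a particular zero of energy. Suppose that $A$ is fixed for both $V+v_1$ and $V+v_2$, where $v_1\ne v_2$ are real constants. Then $A(H+v_1)^{s_1}$ and $A(H+v_2)^{s_2}$ are persistent for some $s_1,s_2$. There are polynomials $f_1,f_2$ with $(z+v_1)^{s_1}f_1(z)+(z+v_2)^{s_2}f_2(z)=1$, so $A$ itself is persistent. We have proved the following.

\begin{theorem}
For any smooth real potential, an operator $A\in\cD$ is fixed by the Noether theorem if and only if Eq.~(\ref{crit}) holds for some $s$ and some $B_0,\dots,B_s\in\cD[\lambda]$. In that case Eqs.~(\ref{lift}) and (\ref{C}) give an exact charge for every $c$, equal to $\ip\psi{A\psi}+O(c^{-2})$ on slow sequences. Moreover, the following are equivalent: (i) $A$ is fixed for $V+v$ for every real constant $v$; (ii) this is so for two different values of $v$; (iii) $A$ is persistent.
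\end{theorem}

The reason can be read off from Eq.~(\ref{KG}). A mode of energy $E$ obeys the Schr\"odinger equation with the mass $m+E/c^2$. A local charge must serve all the modes at once, so it is sensitive to a whole range of masses, however large $c$ may be.

Let us next find out how often a conserved operator fails to be persistent. Keeping $V$ and $h$ fixed, we call a mass \emph{$N$-exceptional} if, at that mass, some operator of order at most $N$ commutes with the Hamiltonian and is not persistent. We now use $m$ only as a reference mass, so that the Hamiltonian for the mass $\lambda_0m$ is $H_{\lambda_0}/\lambda_0$.

If $A$ has order at most $N$ and commutes with $H_\lambda$, then Eq.~(\ref{rho}) shows that $\kappa=A+\lambda\rho\,\delta_VA$ lies in $\cK_0\oplus\dots\oplus\cK_N$. Since $\rho\,\delta_V$ lowers the order by at least two, $A$ equals the finite sum
\begin{equation}\label{Ak}
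A_\kappa(\lambda)=\sum_{j\ge0}(-\lambda\rho\,\delta_V)^j\kappa .
\end{equation}
For any $\kappa$ in this space we have $A_\kappa=\kappa-\lambda\rho\,\delta_VA_\kappa$, and therefore
\begin{equation}
[H_\lambda,A_\kappa(\lambda)]=\lambda\,\Gamma(\lambda)\kappa,\qquad
\Gamma(\lambda)\kappa=(1-\delta_K\rho)\,\delta_VA_\kappa(\lambda).
\end{equation}
So for $\lambda\ne0$ the conserved operators of order at most $N$ correspond to the kernel of $\Gamma(\lambda)$, which is a finite matrix polynomial in $\lambda$.

If $\kappa\in\cK_d$, the $j$th term of Eq.~(\ref{Ak}) has order at most $d-2j$, and $\delta_V$ annihilates it unless $d-2j\ge1$. Thus the column of $\Gamma$ belonging to $\cK_0$ is zero, and the columns belonging to $\cK_d$, $d\ge1$, have degree at most $\lfloor(d-1)/2\rfloor$. By Eq.~(\ref{DTT}), every minor of $\Gamma$ has degree at most
\begin{equation}\label{nu}
\nu(n,N)=\frac1n\sum_{d=3}^N\Big\lfloor\frac{d-1}2\Big\rfloor\binom{n+d}{d+1}\binom{n+d-1}{d}.
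\end{equation}
Let $\Delta(\lambda)$ be a minor of the largest size that does not vanish identically, with $\Delta=1$ if $\Gamma=0$. Cramer's rule gives polynomial solutions of $\Gamma(\lambda)\kappa(\lambda)=0$ that form a basis of the kernel wherever $\Delta\ne0$. If $\lambda_0>0$ and $\Delta(\lambda_0)\ne0$, every operator of order at most $N$ commuting with $H_{\lambda_0}$ is therefore the value at $\lambda_0$ of a polynomial family commuting with $H_\lambda$. After the rescaling $\lambda\to\lambda_0\lambda$, this says that it is persistent at the mass $\lambda_0m$. So there are at most $\nu(n,N)$ masses that are $N$-exceptional.

Suppose further that $\Omega$ is a cone and that $V$ is homogeneous of degree $a\ne-2$. A dilation by $\theta>0$ conjugates $H_\lambda$ into a multiple of $H_{\lambda\theta^{a+2}}$, and it preserves order and persistence. The set of $N$-exceptional masses is then invariant under all rescalings. Being finite, it is empty. Together with Theorem 1, this gives our second result.

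\begin{theorem}
Let $V$ be any smooth real potential. For all masses, with at most $\nu(n,N)$ exceptions, every differential operator of order at most $N$ that commutes with $H$ is fixed by the Noether theorem. Hence, outside a countable set of masses, every differential operator that commutes with $H$ is fixed. There are no exceptions if $N\le2$. There are none for any $N$ if $V$ is homogeneous of degree other than $-2$ on a cone.
\end{theorem}

For an operator $A$ of second order, Eq.~(\ref{Ak}) has the form $A+(\lambda-1)W$ with a function $W$, and the charge is $\omega(\psi,A\psi+\ep WE\psi)$. This covers the Runge--Lenz vector and the oscillator tensor, in agreement with \cite{ZC}. The last sentence of Theorem 2 covers the integrals of all orders of anisotropic oscillators, and of many body Coulomb systems in mass weighted coordinates.

It remains to see that the exceptions cannot be removed. Let $\Omega=\mathbb R^n$ and $V=U(x_1)$, with $U$ not constant, and put $H^{(1)}=\hat p_1^2/2m+U$. Polynomials in $H^{(1)}$ are clearly persistent. Conversely, let $A$ act on $x_1$ alone and be fixed. By Theorem 1 there is a polynomial family $B(\lambda)$ commuting with $H_\lambda$, with $B(1)=AH^s$.

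Let $\tau B$ be the operator in $x_1$ whose Weyl symbol is that of $B$ at $x_j=\zeta_j=0$, $j\ge2$. The map $\tau$ commutes with left and right multiplication by operators in $x_1$. Put $K'=K-\hat p_1^2/2m$. Then $\tau$ annihilates the positive powers of $K'$. It also annihilates every commutator $[K',B]$, because each term of its symbol contains some $\zeta_j$ with $j\ge2$. So $\tau B(\lambda)$ commutes with $\hat p_1^2/2m+\lambda U$, and $\tau B(1)=A(H^{(1)})^s$. We may therefore assume that $n=1$.

Take units with $h=2m=1$. By Eq.~(\ref{hat}), the remainder of $B(\lambda)$ on division by $\Pi$ is a symmetry $\alpha\partial+\beta$ of $\Pi$. Here $\alpha$ and $\beta$ are functions of $x$, polynomial in $\lambda$ and $\mu$. The symmetry condition reads
\begin{equation}\label{ab}
\alpha''+2\beta'=0,\qquad \beta''+2(\lambda U-\mu)\alpha'+\lambda U'\alpha=0,
\end{equation}
and it implies
\begin{equation}\label{third}
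\alpha'''=4(\lambda U-\mu)\alpha'+2\lambda U'\alpha .
\end{equation}
Suppose $\alpha\ne0$, and let $\alpha_*$ be its part of highest total degree in $(\lambda,\mu)$. The terms of highest degree in Eq.~(\ref{third}) show that the polynomial $(\lambda U-\mu)\alpha_*^2$ does not depend on $x$. It vanishes on each of the infinitely many lines $\mu=\lambda U(x)$, so it is zero. Then $\alpha_*=0$, a contradiction. Hence $\alpha=0$ and $\beta'=0$. This makes $AH^s$ a polynomial in $H$, and by the uniqueness of Eq.~(\ref{nf}) so is $A$.

Now take $U=-g\,\mathrm{sech}^2x_1$ with $g>0$, and a mass such that $2mg/h^2=\ell(\ell+1)$ for an integer $\ell\ge1$. We use the familiar Darboux operators $a_j=\partial_1-j\tanh x_1$, which satisfy
\[
a_j^\dagger a_j=-\partial_1^2+j^2-j(j-1)\,\mathrm{sech}^2x_1,\qquad
a_ja_j^\dagger=-\partial_1^2+j^2-j(j+1)\,\mathrm{sech}^2x_1 .
\]
The product $T=a_\ell\cdots a_1$ then obeys $H^{(1)}T=T\hat p_1^2/2m$. So the symmetric operator
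\begin{equation}\label{lax}
A_\ell=T\hat p_1T^\dagger
\end{equation}
commutes with $H$. Its order $2\ell+1$ is odd, so it is not a polynomial in $H^{(1)}$, and it is not fixed.

For $n=1$ this remains true even if the orders of the charges are allowed to grow. Take any $\ep>0$ and any charge, again with $h=2m=1$. The operator $R=\alpha\partial+\beta$ of Eq.~(\ref{red}) is polynomial in $E$, and it obeys Eqs.~(\ref{ab}) and (\ref{third}) with $\lambda=\Lambda$ and $\mu=\Lambda E$. Give $E$ a positive numerical value, and put $\sigma=\sqrt{\Lambda E}$. Let $f$ solve $f''=(\Lambda U-\sigma^2)f$, with
\[
f\sim e^{i\sigma x}\quad(x\to+\infty),\qquad f\sim z_+e^{i\sigma x}+z_-e^{-i\sigma x}\quad(x\to-\infty).
\]
Conservation of flux gives $z_+\ne0$. The reflected amplitude $z_-$ vanishes only if $\Lambda\ell(\ell+1)=j(j+1)$ for an integer $j$ \cite{LL}, which happens for countably many $E$.

The solutions of Eq.~(\ref{third}) are the combinations of $f^2$, $f^{*2}$ and $|f|^2$. At either end of the line, $\alpha(x,E)$ can therefore contain only the wave numbers $0$ and $\pm2\sigma$. By Lagrange interpolation, $\alpha(x,E)$ is also a combination of finitely many functions $\alpha(x,E_i)$ with fixed $E_i>0$. As $\sigma$ increases strictly with $E$, the wave numbers $\pm2\sigma$ are absent when $E$ differs from all the $E_i$. Their absence at $+\infty$ excludes $f^2$ and $f^{*2}$. Their absence at $-\infty$ then excludes $|f|^2$, provided $z_-\ne0$. So $\alpha$ vanishes for infinitely many $E$, and hence identically.

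It follows that $R$ is a polynomial in $E$ with constant coefficients. The charge then takes the same value on $J\varphi$ when $\varphi(x)$ is replaced by $\varphi(-x)$. But $A_\ell$ changes sign under this reflection. Applying Eq.~(\ref{fixed}) to the sequence of Eq.~(\ref{slow}) and to its mirror image would give $\ip\psi{A_\ell\psi}=0$ for all $\psi$, which is false. We have thus obtained our last result.

\begin{theorem}
Let $V=U(x_1)$ be smooth and not constant on $\mathbb R^n$. An operator acting on $x_1$ alone is fixed by the Noether theorem if and only if it is a polynomial in $\hat p_1^2/2m+U$. For $U=-g\,\mathrm{sech}^2x_1$, at each mass $m=h^2\ell(\ell+1)/2g$ with $\ell=1,2,\dots$, the conserved operator $A_\ell$ of order $2\ell+1$ is not fixed. For $n=1$ it is not a limit of charges even if their orders are unbounded.
\end{theorem}

So in every dimension the countable set in Theorem 2 can be infinite, and the order two cannot be raised to three. The bound $\nu(1,3)=1$ is attained. We do not claim that Eq.~(\ref{nu}) is the best bound for other $n$ and $N$.

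To sum up, momentum and angular momentum are the first cases of a general rule. For any smooth potential and all but countably many masses, the Noether theorem for Eq.~(\ref{dens}) fixes the whole algebra of differential operators commuting with the quantum Hamiltonian. The only conserved operators that it can miss are those that depend on a special value of $h^2/m$, and it does miss some of these.

\end{document}
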